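\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{defi}{Definition}[section]
\newtheorem{propo}[defi]{Proposition}
\newtheorem{lemme}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{rem}[defi]{Remark}
\newtheorem{coro}[defi]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\tpr}{\widetilde{\mathbb{P}}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Osc}{\operatorname{Osc}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Harmonizable stable fields: the exact size of the smallest oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

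\begin{abstract}
How flat can a sample path be on a small window? For Gaussian fields the answer is given by Chung's law of the iterated logarithm at a fixed point, and by the Cs\"org\H{o}--R\'ev\'esz modulus of non-differentiability for the flattest window. The second is obtained from the first by replacing $\log\log$ with $\log$.

We answer both questions for the harmonizable fractional $\alpha$-stable motion and for its multiparameter anisotropic extensions, for every $\alpha\in(0,2)$. The Gaussian rule fails, and there is a transition at $\alpha=1$. For the motion of index $H$ and windows of length $h$, the exact lower envelope of the oscillation at a fixed point is $h^H(\log\log\frac1h)^{-(H+1/\alpha-1/2)}$. For the flattest window it is the same function if $\alpha<1$, it is $h^H(\log\log\frac1h)^{-2H-1/2}$ if $\alpha=1$, and it is
\[
h^H\big(\log\tfrac1h\big)^{-(\alpha-1)H}\big(\log\log\tfrac1h\big)^{-(2-\alpha)(H+1/(2\alpha))}
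\]
if $1<\alpha<2$. In particular, points at which the path is flatter than at a typical point by an unbounded factor exist if and only if $\alpha\ge1$. We also obtain the order of the logarithm of the small ball probability. The spectral density is not assumed to be smooth.
\end{abstract}

\medskip
{\it Running head}: Smallest oscillations of harmonizable stable fields

\section{Introduction}

Two classical theorems describe how small the oscillations of Brownian motion can be. By Chung's law \cite{Ch}, the lower envelope of the oscillation on $[t,t+h]$, for fixed $t$, is a multiple of $(h/\log\log\frac1h)^{1/2}$. By the theorem of Cs\"org\H{o} and R\'ev\'esz \cite{CR}, it becomes a multiple of $(h/\log\frac1h)^{1/2}$ when one minimizes over $t\in[0,1]$. Both results extend to fractional Brownian motion and to many Gaussian fields \cite{MR,Xi,WSX}. The change from $\log\log$ to $\log$ has a simple cause: there are about $1/h$ windows, and they behave like independent trials.

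For harmonizable stable fields, the large oscillations have been studied in detail. K\^ono and Maejima \cite{KM} and Bierm\'e and Lacaux \cite{BL} obtained moduli of continuity from LePage series. Ayache and Boutard \cite{AB} obtained upper estimates for a wide class of spectral densities by wavelet methods, and Ayache and Xiao \cite{AX23} found the optimal power of the logarithm for the harmonizable fractional stable motion. Less is known about the small oscillations. Local times \cite{AX16,ASX} bound them from below, but have not given their exact size. Small ball probabilities of stable processes were studied by Samorodnitsky \cite{Sa}, Li and Linde \cite{LL}, Lifshits and Simon \cite{LS}, and Aurzada, Lifshits and Linde \cite{ALL}. The sharp results of \cite{LS} concern moving averages and use a causal structure which harmonizable fields lack. We know of no exact law of Chung type or of Cs\"org\H{o}--R\'ev\'esz type for a non-Gaussian harmonizable stable field.

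The goal of this article is to prove both laws. The second one, Theorem~\ref{thm:main}, is our main result. It cannot be guessed from the small ball probability, because the windows are far from independent. A harmonizable stable field is a sum of countably many waves. Moving the window changes their phases, but not their amplitudes. Among the $N\approx\log\frac1h$ dyadic scales one finds some at which the $n\approx\log N$ strongest waves are missing. Among the windows of such a scale one finds some in which about $N$ phases take prescribed values. Each of the $n$ strongest remaining waves can thus be opposed by $N/n$ weak waves of nearby frequency, whose amplitudes decrease like $j^{-1/\alpha}$. What can be cancelled is therefore measured by $\sum_{j\le N/n}j^{-1/\alpha}$, and this sum is bounded exactly when $\alpha<1$.

We now define the fields. Throughout, $0<\alpha<2$, and $\widetilde M_\alpha$ is a rotationally invariant complex $\alpha$-stable random measure on $\R^d$ with Lebesgue control measure \cite{ST}. As in \cite{AB}, we consider
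\begin{equation}\label{eq:X}
X(t)=\Ree\int_{\R^d}\big(e^{it\cdot\xi}-1\big)f(\xi)\,d\widetilde M_\alpha(\xi),\qquad t\in\R^d,
\end{equation}
where $\int\min(1,|\xi|)^\alpha|f(\xi)|^\alpha d\xi<\infty$. We fix $H_1,\dots,H_d\in(0,1)$ and put
\[
\rho(\xi):=\max_{1\le l\le d}|\xi_l|^{H_l},\qquad B(r):=\{\rho\le r\},\qquad Q:=\sum_{l=1}^d\frac1{H_l},\qquad \beta:=\frac1Q+\frac1\alpha-\frac12 .
\]

\begin{defi}\label{def:f}
A Borel function $f$ is of \emph{fractional type} if there are constants $0<c_f\le C_f<\infty$ such that
\begin{equation}\label{eq:H}
c_f\,\rho(\xi)^{-1-Q/\alpha}\le|f(\xi)|\le C_f\,\rho(\xi)^{-1-Q/\alpha}\qquad\text{for all }\xi\ne0 .
\end{equation}
\end{defi}

\begin{rem}
The integrability condition follows from \eqref{eq:H}. If $H_1=\dots=H_d=H$, the function $f(\xi)=|\xi|^{-H-d/\alpha}$ is of fractional type. It gives the harmonizable fractional stable field, with $Q=d/H$, and $B(r)$ is then the cube of half-side $h=r^{1/H}$. The harmonizable operator scaling fields of \cite{BMS} with a diagonal exponent are also covered.
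\end{rem}

From now on $f$ is of fractional type. The oscillation of a function $Y$ on the window $t+B(r)$ is
\[
\Osc(Y;t,r):=\sup\big\{|Y(s)-Y(s')|:\ s,s'\in t+B(r)\big\}.
\]

The article is organized as follows. Section~\ref{sec:rep} gives the Poisson representation of $X$ and two auxiliary lemmas. Section~\ref{sec:main} states the theorems and derives them from three probability estimates. Section~\ref{sec:low} shows that the strongest waves cannot be cancelled beyond the limit described above. Section~\ref{sec:up} shows that this limit is reached in some window. The estimates that rest on conditional Gaussianity are postponed to Appendix~\ref{app}.

Several tools are borrowed. LePage series, and the separation of the largest terms from a sub-Gaussian remainder, go back to Marcus and Pisier \cite{MP}. The chaining in Appendix~\ref{app} is Talagrand's \cite{Ta}, and the use of disjoint frequency bands in Chung's law follows \cite{MR}. The idea of clipping the peaks of a random Fourier series and treating the excess on the Fourier side comes from de Leeuw, Katznelson and Kahane \cite{LKK}. We prove that the limiting constants are non-random, positive and finite, but we do not compute them. Nor do we prove that a small ball constant exists.

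\section{Poisson type random series representation}\label{sec:rep}

Unless otherwise stated, $c$ and $C$ denote positive constants which depend only on $\alpha$, the $H_l$, $c_f$ and $C_f$. A subscript indicates a further dependence. We write $\widehat h(\eta)=\int h(s)e^{-i\eta\cdot s}ds$ and $r^E\xi=(r^{1/H_l}\xi_l)_l$. The function $\rho$ is subadditive, $\rho(\xi)\le1+|\xi|$, and $\rho(r^E\xi)=r\rho(\xi)$. The box $B(r)$ has volume $2^dr^Q$. For $r\le2$, $B(1)$ has an $r$-net, in the metric $\rho$, with at most $Cr^{-Q}$ points.

Let $\Pi$ be a Poisson process of \emph{atoms} $(a,\xi,\theta)\in(0,\infty)\times\R^d\times[0,2\pi)$ with intensity
\begin{equation}\label{eq:int}
a^{-1-\alpha}\,da\;m(\xi)\,d\xi\;\frac{d\theta}{2\pi},\qquad m:=c_\alpha|f|^\alpha .
\end{equation}
We call $a$ the amplitude, $\xi$ the frequency and $\theta$ the phase. A comparison of characteristic functions shows that, for a suitable $c_\alpha$, we may take
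\begin{equation}\label{eq:series}
X(t)=\sum_{(a,\xi,\theta)\in\Pi}a\big(\cos(t\cdot\xi+\theta)-\cos\theta\big).
\end{equation}
The sum is taken along an exhaustion by sets of finite intensity which do not depend on $\theta$. By Lemma~\ref{le:far} below, $X$ has a continuous version, which we always use. The terms are independent and symmetric, so by the It\^o--Nisio theorem \cite{LT} the series converges almost surely, uniformly on compact sets. The same holds for subseries selected independently of the phases. We write $X^S$ for the sum over the atoms with $\xi\in S$.

Two invariance properties will be used. The map $\theta\mapsto\theta+t\cdot\xi$ preserves \eqref{eq:int}, so $X$ has stationary increments. Moreover,
\begin{equation}\label{eq:scale}
\text{$r^{-1}X(r^E\,\cdot)$ has the form \eqref{eq:X} with $f$ replaced by $r^{-1-Q/\alpha}f(r^{-E}\,\cdot)$},
\end{equation}
and this function satisfies \eqref{eq:H} with the same constants.

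Fix $\delta\in(0,1/4]$ such that $(1+\delta)H_l\le1$ for all $l$. For $R>0$ put
\begin{equation}\label{eq:w}
w_R(\xi):=\min\big\{(\rho(\xi)/R)^{1-\delta},(\rho(\xi)/R)^{1+\delta}\big\}.
\end{equation}
Integration over the level sets of $\rho$ gives
\begin{equation}\label{eq:wint}
\int w_R^\alpha\,m\,d\xi\le C\int_0^\infty\min\big\{(u/R)^{1-\delta},(u/R)^{1+\delta}\big\}^\alpha u^{-1-\alpha}\,du\le CR^{-\alpha}.
\end{equation}

The first lemma says that frequencies far from $1/r$ are negligible at scale $r$, in all windows at once. It is proved in Appendix~\ref{app}.

\begin{lemme}\label{le:far}
Each field $X^S$ has a continuous version. If $0<r\le1/2$, $D\ge1$, and $S$ does not meet $\{1/(Dr)\le\rho<D/r\}$, then for all $x>0$
\[
\pr\Big(\sup_{t\in B(1)}\Osc(X^S;t,r)>xr\Big)\le C\Big(D^{-\delta}x^{-1}\sqrt{\log(1/r)}\Big)^{\alpha/2}.
\]
\end{lemme}

The second lemma recalls two standard inequalities: that of Bennett and Freedman \cite{Fr}, applied to the real and imaginary parts, and that of Kunita \cite[Section~4.4]{Ap}.

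\begin{lemme}\label{le:mart}
Let $(M_x)_{0\le x\le1}$ be a complex stochastic integral of a predictable function against a compensated Poisson measure. Assume that its jumps have modulus at most $J$, and that its predictable quadratic variation is at most $V$. Then, for $v>0$ and $p\ge2$,
\[
\pr\Big(\sup_x|M_x|>2v\Big)\le4\Big(\frac{eV}{Jv}\Big)^{v/J},\qquad \esp|M_1|^p\le C_p\big(V^{p/2}+J^{p-2}V\big).
\]
\end{lemme}

\section{Lower envelopes of the oscillations}\label{sec:main}

In order to state the results, we introduce two gauge functions.

\begin{defi}
For small $r>0$, put $\psi(r):=r\,(\log\log\frac1r)^{-\beta}$ and
\[
\Psi(r):=\begin{cases}
r\,\big(\log\log\frac1r\big)^{-\beta}&\text{if }0<\alpha<1,\\[3pt]
r\,\big(\log\log\frac1r\big)^{-2/Q-1/2}&\text{if }\alpha=1,\\[3pt]
r\,\big(\log\frac1r\big)^{-(\alpha-1)/Q}\big(\log\log\frac1r\big)^{-(2-\alpha)(1/Q+1/(2\alpha))}&\text{if }1<\alpha<2.
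\end{cases}
\]
\end{defi}

The three cases have a common form. With $L(x):=1+\int_1^xu^{-1/\alpha}du$ for $x\ge1$, one has
\begin{equation}\label{eq:common}
\Psi(r)\asymp\psi(r)\,L\Big(\frac{\log(1/r)}{\log\log(1/r)}\Big)^{-\alpha/Q}.
\end{equation}
Setting $\alpha=2$ in the last case gives the Gaussian modulus $r(\log\frac1r)^{-1/Q}$.

\begin{thm}[Modulus of non-differentiability]\label{thm:main}
There is a constant $K_*\in(0,\infty)$, depending on $\alpha$, the $H_l$ and $f$, such that for every compact set $I\subset\R^d$ with non-empty interior, almost surely,
\[
\liminf_{r\to0}\ \inf_{t\in I}\frac{\Osc(X;t,r)}{\Psi(r)}=K_* .
\]
\end{thm}

\begin{thm}[Small balls and Chung's law]\label{thm:chung}
\leavevmode
\begin{itemize}
\item[(i)] As $\eps\to0$, $\ -\log\pr\big(\sup_{B(1)}|X|\le\eps\big)\asymp\eps^{-1/\beta}$.
\item[(ii)] There is a constant $K_0\in(0,\infty)$, depending on $\alpha$, the $H_l$ and $f$, such that for every $t\in\R^d$, almost surely,
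\[
\liminf_{r\to0}\frac{\Osc(X;t,r)}{\psi(r)}=K_0 .
\]
\end{itemize}
\end{thm}

\begin{coro}\label{cor}
Almost surely, $\liminf_{r\to0}\Osc(X;t,r)/\Psi(r)\ge K_*$ for all $t\in\R^d$, with equality on a dense $G_\delta$ set. Consequently the set
\[
\Big\{t\in\R^d:\ \liminf_{r\to0}\Osc(X;t,r)/\psi(r)=0\Big\}
\]
is almost surely empty if $\alpha<1$. If $\alpha\ge1$, it is almost surely residual and of Lebesgue measure zero.
\end{coro}

\begin{rem}
Theorem~\ref{thm:main}, Theorem~\ref{thm:chung}(ii) and Corollary~\ref{cor} need \eqref{eq:H} only for large $\xi$. Indeed, the argument of Appendix~\ref{app} with the weight $|\xi|$ shows that a field \eqref{eq:X} with bounded spectrum is locally H\"older continuous of every order less than $1$. Such a field does not affect the lower limits.
\end{rem}

The following three propositions are the ingredients of the proofs. They are established in Section~\ref{sec:low}, Appendix~\ref{app} and Section~\ref{sec:up}, respectively.

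\begin{propo}\label{pr:low}
For every integer $n\ge1$, every real $N\ge n$, and every set $\mathcal T\subset\R^d$ with at most $e^N$ points,
\[
\pr\Big(\min_{t\in\mathcal T}\Osc(X;t,1)\le c\,n^{-\beta}L(N/n)^{-\alpha/Q}\Big)\le e^{-n}.
\]
\end{propo}

\begin{propo}\label{pr:ball}
For every real $n\ge1$, $\ \pr\big(\Osc(X;0,1)\le Cn^{-\beta}\big)\ge e^{-Cn}$.
\end{propo}

\begin{propo}\label{pr:up}
If $1\le\alpha<2$, then for all small $r$
\[
\pr\Big(\inf_{t\in B(1)}\Osc(X;t,r)\le C\Psi(r)\Big)\ge\tfrac12\big(\log\tfrac1r\big)^{-1/2}.
\]
\end{propo}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:chung}]
Since $X(0)=0$, the quantity $\sup_{B(1)}|X|$ lies between $\frac12\Osc(X;0,1)$ and $\Osc(X;0,1)$. Theorem~\ref{thm:chung}(i) therefore follows from Proposition~\ref{pr:ball} and from Proposition~\ref{pr:low} with $\mathcal T=\{0\}$ and $N=n$.

\underline{Zero--one law.} Fix $R$ and let $S=\{\rho<R\}$. Apply Lemma~\ref{le:far} with $r=2^{-j}$, $D=1/(Rr)$ and $x=r^{\delta/2}$. By the Borel--Cantelli lemma and stationarity, $\sup_{t\in I}\Osc(X^S;t,r)=O(r^{1+\delta/2})$ almost surely, for every compact $I$. So the lower limits in both theorems do not change when the atoms with $\rho(\xi)<R$ are removed. By Kolmogorov's zero--one law they are almost surely constant. By stationarity the constants are invariant under translations of $t$ and $I$. The constant attached to a finite union of compact sets is the minimum of their constants. Any two compact sets with non-empty interior can each be covered by finitely many translates of the other, so they have the same constant. We may thus take $t=0$ and $I=B(1)$.

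\underline{The constants are positive.} Let $r=2^{-j}$ and $n=\lceil2\log j\rceil$. Each window $t+B(2r)$ with $t\in B(1)$ contains a window $t'+B(r)$, with $t'$ in a fixed $r$-net of at most $Cr^{-Q}$ points. By \eqref{eq:scale}, \eqref{eq:common} and Proposition~\ref{pr:low} with $N=\log(Cr^{-Q})$, for large $j$,
\[
\pr\Big(\inf_{t\in B(1)}\Osc(X;t,2r)\le c\Psi(r)\Big)\le j^{-2}.
\]
With $\mathcal T=\{0\}$ and $N=n$ we get, in the same way, $\pr(\Osc(X;0,r)\le c\psi(r))\le j^{-2}$. The Borel--Cantelli lemma and the monotonicity of $\Osc$ in $r$ give $K_*>0$ and $K_0>0$.

\underline{The constants are finite.} Let $(O(Y,r),\Phi)$ stand for either of the pairs
\[
\big(\Osc(Y;0,r),\psi\big),\qquad\Big(\inf_{t\in B(1)}\Osc(Y;t,r),\Psi\Big).
\]
Put $r_j=e^{-j^2}$. For large $j$,
\begin{equation}\label{eq:div}
\pr\big(O(X,r_j)\le C\Phi(r_j)\big)\ge\frac1{2j}.
\end{equation}
For the first pair this follows from \eqref{eq:scale} and Proposition~\ref{pr:ball}, with $n$ a small multiple of $\log j$. That also covers the second pair if $\alpha<1$, because then $\Psi=\psi$. If $\alpha\ge1$, it is Proposition~\ref{pr:up}.

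The bands $S_j=\{e^{j^2-j}\le\rho<e^{j^2+j}\}$ are disjoint, so the fields $X^{S_j}$ are independent. By Lemma~\ref{le:far} with $D=e^j$, the probabilities of the events
\[
\sup_{t\in B(1)}\Osc(X-X^{S_j};t,r_j)>\Phi(r_j)
\]
are summable. Together with \eqref{eq:div}, this shows that the independent events $\{O(X^{S_j},r_j)\le(C+1)\Phi(r_j)\}$ have a divergent sum of probabilities. The two Borel--Cantelli lemmas now give $O(X,r_j)\le(C+2)\Phi(r_j)$ infinitely often, almost surely.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Apply Theorem~\ref{thm:main} to all boxes with rational vertices. This gives the inequality at every point. It also shows that, for every large integer $k$, the open set
\[
\big\{t:\ \Osc(X;t,r)<(K_*+1/k)\Psi(r)\text{ for some }r<1/k\big\}
\]
is dense. By Baire's theorem, equality holds on a dense $G_\delta$ set. Finally, $\Psi=\psi$ if $\alpha<1$, and $\Psi=o(\psi)$ if $\alpha\ge1$. The assertion on the measure follows from Theorem~\ref{thm:chung}(ii) and Fubini's theorem.
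\end{proof}

\section{Waves that cannot be cancelled}\label{sec:low}

This section proves Proposition~\ref{pr:low}. We select $n$ strong waves and compute, in each window, the local Fourier coefficients of $X$ near their frequencies. The other waves fall into three groups. The weakest have a small sum in every window. The intermediate ones have a small total amplitude. The largest may be huge, but they are few, so that they span a space of small dimension. The amplitudes of the selected waves are too random to be matched by a vector of this space, whatever the phases.

Fix an even smooth function $\chi\ge0$, supported in $B(1)$, with $\sum_{k\in\Z^d}\chi(\cdot+k)=1$. One can take the convolution of $\one_{[-1/2,1/2]^d}$ with a narrow smooth probability density. Then $\widehat\chi(0)=1$, and $\widehat\chi$ vanishes at the other points of $2\pi\Z^d$. Since $\nabla\widehat\chi$ decreases rapidly,
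\begin{equation}\label{eq:cross}
\sum_{z'\in2\pi\Z^d}\big|\widehat\chi(\xi-z')-\one_{z'=z}\big|\le C|\xi-z|\qquad(z\in2\pi\Z^d,\ |\xi-z|\le\sqrt d).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pr:low}]
We shall choose a small constant $\gamma$, then a large $D$, then a large $K$. In this proof $C$ does not depend on these three numbers. Put
\[
\Lambda:=L(N/n),\qquad R:=(Kn\Lambda^\alpha)^{1/Q},\qquad\sigma:=R^{-1-Q/\alpha}.
\]

\underline{Step 1: selection of the waves.} Let $\mathcal Z$ be the set of $z\in2\pi\N^d$ with $R^{1/H_l}\le z_l\le2R^{1/H_l}$ for all $l$. Its cardinality is $k\asymp R^Q$. On the \emph{cells} $z+[0,\gamma]^d$, $z\in\mathcal Z$, we have $m\ge c\sigma^\alpha$. Hence, for any $b>0$, we can write $\Pi$ as the union of two independent Poisson processes $\Pi^1$ and $\Pi^2$, with uniform phases, such that $\Pi^1$ has the constant intensity $c\sigma^\alpha b^{-1-\alpha}$ on the product of $[b,2b]$ and the union of the cells. Choose $b$ so that $\Pi^1$ has $20n$ atoms on average. Then
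\begin{equation}\label{eq:b}
b\asymp\gamma^{d/\alpha}n^{-1/\alpha}R^{-1}=\gamma^{d/\alpha}K^{1/\alpha}\Lambda\sigma .
\end{equation}
The mean number of atoms per cell is at most $C/K$. So, for large $K$, the number of cells containing exactly one atom of $\Pi^1$ is binomial with mean at least $19n$. By Chernoff's bounds, outside an event of probability $2e^{-7n}$ there are at least $n$ such cells, and $\Pi^1$ has at most $40n$ atoms.

Condition on the frequencies of $\Pi^1$, assuming these two properties. Let $z_1,\dots,z_n$ label $n$ of these cells, and let $(a_j,\xi_j,\theta_j)$ be their atoms. The $a_j$ are independent and uniform on $[b,2b]$, and they are independent of $\Pi^2$.

\underline{Step 2: local Fourier coefficients.} Define $U(t)\in\C^n$ by
\[
U_j(t):=2\int\chi(s)\big(X(t+s)-X(t)\big)e^{-iz_j\cdot s}ds .
\]
These are Fourier coefficients of the periodization of $2\chi\,(X(t+\cdot)-X(t))$, which is bounded by $2\Osc(X;t,1)$. By the Bessel and Cauchy--Schwarz inequalities, the $\ell_1$ norm of $U(t)$ satisfies
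\begin{equation}\label{eq:bessel}
|U(t)|_1\le2\sqrt n\,\Osc(X;t,1).
\end{equation}
With $\vartheta=\theta+t\cdot\xi$, an atom contributes to $U(t)$ the vector
\begin{equation}\label{eq:contr}
a\big(e^{i\vartheta}\widehat\chi(\xi-z_j)+e^{-i\vartheta}\widehat\chi(\xi+z_j)\big)_{j\le n}.
\end{equation}
By \eqref{eq:cross}, for every $t$, the total contribution of $\Pi^1$ is within $\ell_1$ distance $C\gamma nb$ of $(a_je^{i\vartheta_j})_{j\le n}$.

\underline{Step 3: the other waves.} The $\ell_1$ norm of \eqref{eq:contr} is at most $av(\xi)$, where
\[
v(\xi):=\sum_{j\le n}\sum_\pm|\widehat\chi(\xi\pm z_j)| .
\]
We call $av(\xi)$ the \emph{size} of the atom. We claim that $\int v^\alpha m\le Cn\sigma^\alpha$. On $\{\rho\ge R/2\}$ we have $m\le C\sigma^\alpha$. Also $\int v^\alpha\le Cn$, by subadditivity if $\alpha\le1$, and because $v\le C$ if $\alpha>1$. On $\{\rho<R/2\}$ we have $|\xi\pm z_j|\ge cR$. As $\widehat\chi(z_j)=0$, this gives $v(\xi)\le C_AnR^{-A}\min(1,|\xi|)$ there, for every $A$. Since $n\le R^Q$, the claim follows. Consequently the sizes of the atoms of $\Pi^2$ form a Poisson process on $(0,\infty)$ with intensity at most $Cn\sigma^\alpha x^{-1-\alpha}dx$. Put $x_0:=\sigma(n/N)^{1/\alpha}$.

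\emph{Sizes above $D\sigma$.} Their mean number is at most $CnD^{-\alpha}$. For $D$ large, there are at most $\gamma n$ of them, outside an event of probability $(eCD^{-\alpha}/\gamma)^{\gamma n}\le e^{-3n}$. By \eqref{eq:contr}, their contribution then lies in a real subspace $W\subset\C^n$ of dimension at most $2\gamma n$. This subspace depends neither on $t$ nor on the $a_j$.

\emph{Sizes in $(x_0,D\sigma]$.} Let $\Sigma_1$ be their sum. Then
\[
\esp\Sigma_1\le Cn\sigma^\alpha\int_{x_0}^{D\sigma}x^{-\alpha}dx\le C_Dn\sigma\Lambda,
\qquad
\esp\exp\frac{\Sigma_1}{D\sigma}\le\exp\frac{2\,\esp\Sigma_1}{D\sigma}.
\]
So $\Sigma_1\le C_Dn\sigma\Lambda$, outside an event of probability $e^{-3n}$.

\emph{Sizes at most $x_0$.} Let $U^0(t)$ be their contribution. For $\zeta\in\{\pm1,\pm i\}^n$, the variable $\Ree\langle\zeta,U^0(t)\rangle$ is a symmetric Poisson sum. Its jumps are at most $x_0$ and its variance is at most $Cn\sigma^\alpha x_0^{2-\alpha}=CNx_0^2$. Hence $\esp\exp(\Ree\langle\zeta,U^0(t)\rangle/x_0)\le e^{CN}$. Take a union bound over the at most $4^ne^N$ pairs $(\zeta,t)$. Outside an event of probability $e^{-3n}$, we obtain
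\[
\max_{t\in\mathcal T}|U^0(t)|_1\le CNx_0=Cn\sigma(N/n)^{1-1/\alpha}\le Cn\sigma\Lambda .
\]

By \eqref{eq:b}, we can choose $K$ so large that the last two groups together contribute at most $\gamma nb$ in $\ell_1$ norm, for all $t\in\mathcal T$.

\underline{Step 4: conclusion.} Condition also on $\Pi^2$, outside the three exceptional events. Suppose that $\Osc(X;t,1)\le\gamma\sqrt n\,b$ for some $t\in\mathcal T$. By \eqref{eq:bessel} and Steps 2 and 3, there is $w\in W$ with
\[
\big|(a_je^{i\vartheta_j})_j-w\big|_1\le C\gamma nb .
\]
For small $\gamma$ this forces $|w|_1\le3nb$. The ball of radius $3nb$ in $W$ has a $\gamma nb$-net with at most $(1+6/\gamma)^{2\gamma n}$ points. For some point $w'$ of this net,
\[
\sum_{j\le n}\big|a_j-|w_j'|\big|\le(C+1)\gamma nb .
\]
The phases have disappeared from this inequality. An $\ell_1$ ball of radius $x$ in $\R^n$ has volume $(2x)^n/n!$. So the conditional probability of the inequality, for a given $w'$, is at most $(2e(C+1)\gamma)^n$. We choose $\gamma$ so that
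\[
(1+6/\gamma)^{2\gamma}\,2e(C+1)\gamma\le e^{-3}.
\]
Altogether, $\min_{\mathcal T}\Osc(X;t,1)\le\gamma\sqrt n\,b$ has probability at most $2e^{-7n}+4e^{-3n}\le e^{-n}$. By \eqref{eq:b}, $\gamma\sqrt n\,b$ is of order $n^{-\beta}\Lambda^{-\alpha/Q}$.
\end{proof}

\section{Existence of a flat window}\label{sec:up}

This section proves Proposition~\ref{pr:up}, so we assume $1\le\alpha<2$. We set aside a family of weak waves, which will serve as controls, and we suppress the strongest of the other waves. We then show that a change of the law of the control phases, of small relative entropy, makes the field flat on one given window. A second moment argument finally shows that such phases do occur in some window.

Let $N:=\log(1/r)$. By \eqref{eq:scale}, it suffices to find, with probability at least $\frac12N^{-1/2}$, a point $t\in B(e^N)$ such that $\Osc(X;t,1)\le C\Psi(r)/r$. Let $\kappa>0$ be a small constant, chosen last. The constants $C$ below do not depend on $\kappa$, and $N$ is large in terms of $\kappa$. Put
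\[
n:=\kappa\log N,\qquad
\Lambda:=\begin{cases}n&\text{if }\alpha=1,\\(N/\log N)^{1-1/\alpha}&\text{if }\alpha>1,\end{cases}\qquad
R:=(n\Lambda^\alpha)^{1/Q},\qquad\eps:=\frac{n^{1/2-1/\alpha}}{R}.
\]
Then $\eps\le C_\kappa\Psi(r)/r$, $R\to\infty$, $R^Q\le N$ and $\eps\ge R^{-1-Q}$.

Let $\sigma(\xi):=(1+\rho(\lfloor\xi\rfloor))^{-1-Q/\alpha}$, where integer parts are taken coordinatewise. This function is constant on the unit cubes $k+[0,1)^d$, $k\in\Z^d$. It satisfies $m\ge c\sigma^\alpha$, and
\begin{equation}\label{eq:slow}
\sigma(\xi)\le C\sigma(\eta)\,(1+|\eta\pm\xi|)^{1+Q}.
\end{equation}

\medskip\noindent\emph{The controls.} Fix $\nu\in(0,1)$ with $(\alpha-1)(1+2\nu)<1$. If $\alpha>1$, put $u_\ell:=R^{-\nu\ell}$, and let $\ell_*$ be the least integer with $\nu\ell_*(1-\alpha/2)\ge3Q+2$. If $\alpha=1$, put $\ell_*:=0$ and $u_0:=R^{-6Q-4}$. In both cases
\begin{equation}\label{eq:last}
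u_{\ell_*}^{1-\alpha/2}\le R^{-3Q-2}.
\end{equation}
Let $\Omega_\ell$ be the union of the unit cubes which meet $B(2^\ell R^{1+\nu})$. For a small constant $c_0$, we can write $\Pi$ as a union of independent Poisson processes $\Pi',\Pi_0,\dots,\Pi_{\ell_*}$, with uniform phases, such that $\Pi_\ell$ has the intensity
\begin{equation}\label{eq:control}
c_0\,u^{-1-\alpha}du\,d\xi\,\frac{d\theta}{2\pi}\quad\text{on }\{0<u\le u_\ell,\ \xi\in\Omega_\ell\},\qquad\text{where }a=u\,\sigma(\xi).
\end{equation}
Let $Y$ be the sum \eqref{eq:series} over $\Pi'$, and let $Z_\ell(s):=\sum_{\Pi_\ell}a\cos(s\cdot\xi+\theta)$. Up to an additive random constant, $X=Y+\sum_\ell Z_\ell$. We give the atoms of $\Pi'$ independent uniform \emph{times} $x\in[0,1]$, so that sums over $\Pi'$ become terminal values of martingales.

\medskip\noindent\emph{Suppression of the strongest waves.} Let $\mathcal E$ be the event that $\Pi'$ has no atom with
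\[
a>b(\xi):=\frac{n^{-1/\alpha}}{R\,w_R(\xi)} .
\]
By \eqref{eq:wint}, $\pr(\mathcal E)\ge e^{-Cn}\ge N^{-1/2}$ if $\kappa$ is small. Put $\pr_0:=\pr(\cdot\,|\,\mathcal E)$. Under $\pr_0$, the process $\Pi'$ is Poisson, with its intensity restricted to $\{a\le b(\xi)\}$, and $Y$ still has stationary increments. The controls are unchanged.

\medskip
We need the two following lemmas. The first one reduces $Y$, up to an acceptable error, to a function with a controlled Fourier transform. The second one cancels this function.

\begin{lemme}\label{le:clip}
Under $\pr_0$, there is a random function $y:\R^d\to\C$, determined by $\Pi'$ and its times, with the following properties.
\begin{itemize}
\item[(i)] With probability at least $0.99$, the function $s\mapsto Y(s)-\Ree\int e^{i\eta\cdot s}\sigma(\eta)y(\eta)\,d\eta$ has oscillation at most $C\eps$ on $B(1)$.
\item[(ii)] Each $y(\eta)$ is the terminal value of an integral as in Lemma~\ref{le:mart}. For every $A\ge0$, one can take
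\[
J=C_A\,\Lambda\,(1+\rho(\eta)/R)^{-A},\qquad V=C_A\,\Lambda^{2-\alpha}(1+\rho(\eta)/R)^{-A}.
\]
\end{itemize}
\end{lemme}

\begin{lemme}\label{le:steer}
If $\kappa$ is small, there is a probability $\tpr$ with the following properties.
\begin{itemize}
\item[(i)] The joint law of $\Pi'$ and of the amplitudes and frequencies of the controls is the same under $\tpr$ and $\pr_0$.
\item[(ii)] The relative entropy of $\tpr$ with respect to $\pr_0$ is at most $N/1000$.
\item[(iii)] $\tpr\big(\Osc(X;0,1)\le C\eps\big)\ge0.98$.
\end{itemize}
\end{lemme}

Fix an even smooth function $\varphi$, with $0\le\varphi\le1$, equal to $1$ on $B(1)$ and supported in $B(2)$. Put $\F h:=(2\pi)^{-d}\widehat{\varphi h}$. For smooth $h$,
\begin{equation}\label{eq:inv}
h(s)=\int e^{i\eta\cdot s}\F h(\eta)\,d\eta\quad(s\in B(1)),\qquad\text{and so}\qquad\sup_{B(1)}|h|\le\int|\F h| .
\end{equation}
For a wave $h(s)=a\cos(s\cdot\xi+\theta)$ and every $A$,
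\begin{equation}\label{eq:wave}
|\F h(\eta)|\le C_A\,a\sum_\pm(1+|\eta\pm\xi|)^{-A}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{le:clip}]
Up to an additive constant, $Y=\sum_{j\ge0}Y_j$. Here, for $j\ge1$, $Y_j$ is the sum of the waves $a\cos(s\cdot\xi+\theta)$ with $2^{j-1}R\le\rho(\xi)<2^jR$. The field $Y_0$ is the sum over $\rho(\xi)<R$, in which we subtract $a\cos\theta$ from the waves with $\rho(\xi)<1$.

\underline{Low frequencies.} For the terms of $Y_0$, \eqref{eq:wave} holds with the additional factor $\min(1,|\xi|)$. Recall that $\Lambda=n^{-1/\alpha}R^{Q/\alpha}$, and note that $|\xi|\le C\rho(\xi)^{1+\delta}$ when $\rho(\xi)\le1$. It follows that
\[
b(\xi)\min(1,|\xi|)\le C\Lambda\sigma(\xi)\qquad\text{for }\rho(\xi)<R .
\]
By \eqref{eq:slow}, the jump of $\F Y_0(\eta)/\sigma(\eta)$ caused by an atom of frequency $\xi$ is thus at most $C_A\Lambda\sum_\pm(1+|\eta\pm\xi|)^{-A}$. The quadratic variation is at most
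\[
\frac{C_A\Lambda^{2-\alpha}}{\sigma(\eta)^2}\sum_\pm\int_{\rho(\xi)<R}\sigma(\xi)^{2-\alpha}(1+|\eta\pm\xi|)^{-A}\min(1,|\xi|)^\alpha m(\xi)\,d\xi .
\]
The integral of $\min(1,|\xi|)^\alpha m$ over a unit cube is at most $C$ times the value of $\sigma^\alpha$ on this cube. Moreover, $1+|\eta\pm\xi|\ge c(1+\rho(\eta)/R)$ when $\rho(\xi)<R$. Hence $\F Y_0/\sigma$ satisfies the bounds in (ii).

\underline{Clipping the high frequencies.} Let $j\ge1$ and $\sigma_j:=(2^jR)^{-1-Q/\alpha}$. On the $j$th shell, $m\le C\sigma_j^\alpha$, and the amplitudes are at most
\begin{equation}\label{eq:bj}
b_j:=Cn^{-1/\alpha}R^{-1}2^{-j(1-\delta)}\le C\Lambda\,2^{j(1+Q)}\sigma_j .
\end{equation}
Let $Y_j^x$ be the sum over the atoms with time at most $x$. For fixed $s$, the martingale $x\mapsto Y_j^x(s)$ has jumps at most $b_j\le C\eps2^{-3j/4}$. Its quadratic variation is at most $Cb_j^{2-\alpha}(2^jR)^{-\alpha}\le C\eps^22^{-3j/2}$. For a large constant $D$, put
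\[
\tau_j(s):=\inf\big\{x:|Y_j^x(s)|>D\eps2^{-j/2}\big\}\wedge1,\qquad\mathcal B_j^x:=\{s\in B(2):\tau_j(s)<x\}.
\]
By Lemma~\ref{le:mart}, the expected Lebesgue measure of $\mathcal B_j^1$ is at most $C\exp(-cD2^{j/4})$. Put $\pi_j:=\exp(-2^{j/4})$. By Markov's inequality we can fix $D$ so that the event
\[
\mathcal E':=\big\{|\mathcal B_j^1|\le\pi_j\text{ for all }j\ge1\big\}
\]
has probability at least $0.99$. Define the $L^2(B(2))$-valued stochastic integral
\[
g_j:=\int_0^1\one\{|\mathcal B_j^x|\le\pi_j\}\,\one_{\mathcal B_j^x}\,dY_j^x ,
\]
whose integrand is predictable. On $\mathcal E'$, for almost every $s\in B(2)$, we have $Y_j(s)-g_j(s)=Y_j^{\tau_j(s)}(s)$. Therefore
\begin{equation}\label{eq:stop}
|Y_j(s)-g_j(s)|\le C\eps2^{-j/2}.
\end{equation}

Let $P_j$ be the Fourier multiplier with symbol $\varphi_j(\eta):=\varphi((2^{j+1}R)^{-E}\eta)$. The $L^1$ norm of its kernel does not depend on $j$ or $R$. We have
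\[
\varphi Y_j=P_j\big(\varphi(Y_j-g_j)\big)+P_j(\varphi g_j)+(\mathrm{Id}-P_j)(\varphi Y_j).
\]
By \eqref{eq:stop}, on $\mathcal E'$ the first terms on the right have a sum over $j$ which is bounded by $C\eps$. So (i) holds with
\[
\sigma y:=\F Y_0+\sum_{j\ge1}\big(\varphi_j\,\F g_j+(1-\varphi_j)\,\F Y_j\big).
\]
The convergence of this series in $L^1(\pr_0\otimes d\eta)$ follows from the bounds below.

\underline{The Fourier transform of the excess.} Let $h$ be the product of $\varphi$ and the integrand of $g_j$ at time $x$. Then $\|h\|_1\le\pi_j$ and $\|h\|_2^2\le\pi_j$. An atom arriving at time $x$ causes a jump of $\F g_j(\eta)$ of modulus at most $a\sum_\pm|\widehat h(\eta\pm\xi)|\le2b_j\pi_j$. The function $h$ is predictable, so we may integrate over the frequency of the new atom with $h$ fixed. By Plancherel's theorem, the quadratic variation of $\F g_j(\eta)$ is at most
\[
Cb_j^{2-\alpha}\sigma_j^\alpha\,\sup_x\int|\widehat h|^2\le Cb_j^{2-\alpha}\sigma_j^\alpha\pi_j .
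\]
On the support of $\varphi_j$ we have $\sigma(\eta)\ge c\sigma_j$ and $1+\rho(\eta)/R\le C2^j$. Since $\pi_j$ decreases faster than any power of $2^{-j}$, \eqref{eq:bj} shows that $\varphi_j\F g_j/\sigma$ satisfies the bounds in (ii), with an extra factor $2^{-j}$.

On the support of $1-\varphi_j$, we have $|\eta\pm\xi|\ge c\rho(\eta)\ge c2^jR$ for all $\xi$ in the $j$th shell. By \eqref{eq:wave}, \eqref{eq:slow} and \eqref{eq:bj}, the same bounds hold for $(1-\varphi_j)\F Y_j/\sigma$. Different shells involve different atoms, so their quadratic variations add. This proves (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:steer}]
\underline{Step 1: the function to be cancelled.} If $\alpha>1$, put $y_0:=y\one_{\Omega_0}$ and $p:=\alpha/(\alpha-1)>2$. Since $(2-\alpha)p/2\le p-\alpha$, Lemmas~\ref{le:clip}(ii) and~\ref{le:mart} give
\begin{equation}\label{eq:pmom}
\int\esp|y_0|^p\,d\eta\le CR^Q\Lambda^{p-\alpha}=Cn\Lambda^p=C\kappa N .
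\end{equation}
If $\alpha=1$, put $y_0:=y\,\one_{\Omega_0}\one\{|y|\le C_1\Lambda\}$, with $C_1$ a large constant. In both cases
\begin{equation}\label{eq:left}
\esp\int\sigma\,|y-y_0|\,d\eta=o(\eps).
\end{equation}
For the integral outside $\Omega_0$, this follows from the bound on $V$ with $A$ large, because $\rho(\eta)/R\ge R^\nu$ there. When $\alpha=1$, Lemma~\ref{le:mart} also gives $\pr_0(|y(\eta)|>C_1\Lambda)\le4(C/\Lambda)^{cC_1}$. In this case $R^Q=\Lambda^2$, so the Cauchy--Schwarz inequality disposes of the integral over $\Omega_0$ once $C_1$ is large. The choice of $C_1$ does not depend on $\kappa$.

\underline{Step 2: one round of control.} Let $y_\ell$ be a function on $\Omega_\ell$. We look for $z(u,\xi)\in\C$ such that
\begin{equation}\label{eq:z}
|z|\le\tfrac12,\qquad c_0\int_0^{u_\ell}z(u,\xi)\,u^{-\alpha}du=-y_\ell(\xi).
\end{equation}
Multiply the intensity \eqref{eq:control} by $1+2\Ree(\bar ze^{i\theta})\in[0,2]$. This does not change the law of the amplitudes and frequencies, and it gives $e^{i\theta}$ the conditional mean $z$. Under the new law,
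\begin{equation}\label{eq:drift}
Z_\ell(s)=F_\ell(s)-\Ree\int_{\Omega_\ell}e^{i\xi\cdot s}\sigma(\xi)y_\ell(\xi)\,d\xi ,
\end{equation}
where $F_\ell$ is the compensated sum of the waves. Since $h\log h-h+1\le(h-1)^2$, the relative entropy of the new Poisson law is at most
\[
\mathcal K_\ell:=2c_0\iint|z|^2u^{-1-\alpha}\,du\,d\xi .
\]

If $\alpha>1$, put $c_0':=(c_0\int_{1/2}^1u^{-\alpha}du)^{-1}$, and take
\[
z:=-c_0'\,y_\ell\,\bar u^{\,\alpha-1}\,\one\{\bar u/2\le u\le\bar u\},\qquad\bar u:=\min\big\{u_\ell,(2c_0'|y_\ell|)^{-1/(\alpha-1)}\big\}.
\]
Then \eqref{eq:z} holds, and
\begin{equation}\label{eq:cost}
\mathcal K_\ell\le C\int|y_\ell|^2\,\bar u^{\,\alpha-2}\le C\int_{\Omega_\ell}\big(|y_\ell|^2u_\ell^{\alpha-2}+|y_\ell|^p\big).
\end{equation}
If $\alpha=1$, there is only the round $\ell=0$. Take
\[
z:=-\frac{y_0}{2|y_0|}\,\one\big\{u_0e^{-2|y_0|/c_0}\le u\le u_0\big\},
\]
with $z=0$ where $y_0=0$. Then \eqref{eq:z} holds, and for small $\kappa$
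\begin{equation}\label{eq:cost1}
\mathcal K_0\le C|\Omega_0|\,u_0^{-1}e^{C\Lambda}\le R^CN^{C\kappa}=o(N).
\end{equation}

\underline{Step 3: iteration.} We define $\tpr$ as follows. First $\Pi'$ is drawn from its law under $\pr_0$, which determines $y_0$. Then, successively for $\ell=0,\dots,\ell_*$, the process $\Pi_\ell$ is drawn from the law of Step 2. For $\ell<\ell_*$, the next function is
\[
y_{\ell+1}:=\one_{\Omega_{\ell+1}}\,\F F_\ell/\sigma .
\]
Thus each round cancels the fluctuation left by the previous one. Property (i) is clear.

Given the earlier rounds, $\F F_\ell(\eta)/\sigma(\eta)$ is a compensated Poisson sum. By \eqref{eq:wave} and \eqref{eq:slow}, its jumps are at most $Cu_\ell$, and its variance is at most
\begin{equation}\label{eq:var}
C_A\,u_\ell^{2-\alpha}\sum_\pm\int_{\Omega_\ell}(1+|\eta\pm\xi|)^{-A}d\xi .
\end{equation}
So $\widetilde\esp|y_{\ell+1}|^2\le Cu_\ell^{2-\alpha}$ and, by Lemma~\ref{le:mart}, $\widetilde\esp|y_{\ell+1}|^p\le C$. By the chain rule, the relative entropy of $\tpr$ is at most $\sum_\ell\widetilde\esp\mathcal K_\ell$. If $\alpha>1$, then \eqref{eq:pmom} and \eqref{eq:cost} bound this by
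\[
C\kappa N+C|\Omega_{\ell_*}|R^\nu\le C\kappa N+CR^{Q(1+2\nu)}=C\kappa N+o(N).
\]
Here we used $R^Q\le N^{\alpha-1}\log N$ and the choice of $\nu$. If $\alpha=1$ we use \eqref{eq:cost1}. So (ii) holds for small $\kappa$.

Finally, add the identities \eqref{eq:drift} and use \eqref{eq:inv} and Lemma~\ref{le:clip}(i). With $\tpr$-probability at least $0.99$,
\[
\Osc(X;0,1)\le C\eps+2\int\sigma|y-y_0|+2\sum_{\ell<\ell_*}\int_{\R^d\setminus\Omega_{\ell+1}}|\F F_\ell|+2\int|\F F_{\ell_*}| .
\]
The first integral has expectation $o(\eps)$, by \eqref{eq:left}. So do the integrals in the sum, by \eqref{eq:var}, because $|\eta\pm\xi|\ge c\rho(\eta)\ge cR$ for $\xi\in\Omega_\ell$ and $\eta\notin\Omega_{\ell+1}$. By \eqref{eq:var} and \eqref{eq:last}, the last integral has expectation at most $CR^{2Q}R^{-3Q-2}=o(\eps)$. Markov's inequality gives (iii).
\end{proof}

We are now able to pass from one window to many.

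\begin{proof}[Proof of Proposition~\ref{pr:up}]
Let $T:=\lfloor e^{N/3}\rfloor$ and $t_j:=(2\pi Tj,0,\dots,0)$ for $0\le j<T$. These points belong to $B(e^N)$. For each control atom, write the first coordinate of its frequency as $\xi_1=\bar\xi_1+\zeta/T$, with $\bar\xi_1\in T^{-1}\Z$ and $\zeta\in[0,1)$. Let $\bar\xi$ be $\xi$ with $\xi_1$ replaced by $\bar\xi_1$. Let $\mathcal G$ be the $\sigma$-field generated by $\Pi'$ and by the pairs $(a,\bar\xi)$ of all the controls.

The intensity \eqref{eq:control} is constant in $\xi$ on unit cubes. So, under $\pr_0$ and given $\mathcal G$, all the variables $\theta$ and $\zeta$ of the controls are independent and uniform. At $t_j$, a control has the phase $\theta+t_j\cdot\xi\equiv\theta+2\pi j\zeta$ modulo $2\pi$. For $j\ne j'$, the phases at $t_j$ and at $t_{j'}$ are independent and uniform. Consequently the fields
\[
\bar X_j(s):=Y(t_j+s)+\sum_{\text{controls}}a\cos(s\cdot\bar\xi+\theta+2\pi j\zeta)
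\]
are \emph{pairwise independent} given $\mathcal G$.

Up to a constant, $X(t_j+\cdot)-\bar X_j$ is a symmetric Poisson sum $\Delta_j$, whose terms satisfy \eqref{eq:wave} with an extra factor $1/T$. By \eqref{eq:inv} and Minkowski's inequality, the $L^2(\pr_0)$ norm of $\sup_{B(1)}|\Delta_j|$ is at most $C|\Omega_{\ell_*}|/T$. Hence
\begin{equation}\label{eq:disc}
\pr_0\Big(\sup_{B(1)}|\Delta_j|>\eps\Big)\le N^CT^{-2}.
\end{equation}

The entropy inequality $\tpr(G)\log(1/\pr_0(G))\le N/1000+\log2$, which follows from Lemma~\ref{le:steer}(ii), shows that
\begin{equation}\label{eq:ent}
\pr_0(G)\le e^{-N/4}\quad\Longrightarrow\quad\tpr(G)\le0.01 .
\end{equation}
With $C$ as in Lemma~\ref{le:steer}(iii), put
\[
G_j:=\{\Osc(\bar X_j;0,1)\le(C+2)\eps\},\qquad q_j:=\pr_0(G_j\,|\,\mathcal G).
\]
By Lemma~\ref{le:steer}(iii), \eqref{eq:disc} and \eqref{eq:ent}, we have $\tpr(G_0)\ge0.97$. The event $G_0\cap\{q_0<e^{-N/4}\}$ has $\pr_0$-probability at most $e^{-N/4}$, so \eqref{eq:ent} applies to it. Since $\tpr$ and $\pr_0$ agree on $\mathcal G$,
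\[
\pr_0\big(q_0<e^{-N/4}\big)=\tpr\big(q_0<e^{-N/4}\big)\le0.04 .
\]

Under $\pr_0$, the field $Y$ has stationary increments and is independent of the controls. So all the $q_j$ have the same law. By Markov's inequality, with probability at least $0.92$, at least half of them are at least $e^{-N/4}$. In that case $\sum_jq_j\ge\frac12Te^{-N/4}$, which tends to infinity. By pairwise independence and Chebyshev's inequality, the conditional probability that no $G_j$ occurs is at most $1/\sum_jq_j$. By \eqref{eq:disc}, with probability tending to one, all the $T$ errors $\sup_{B(1)}|\Delta_j|$ are at most $\eps$. Therefore, for large $N$,
\[
\pr_0\Big(\min_{j<T}\Osc(X;t_j,1)\le(C+4)\eps\Big)\ge\frac12 .
\]
As $\pr(\mathcal E)\ge N^{-1/2}$ and $\eps\le C_\kappa\Psi(r)/r$, the proposition follows.
\end{proof}

\appendix
\section{Proofs of Lemma~\ref{le:far} and Proposition~\ref{pr:ball}}\label{app}

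Both proofs use the LePage representation \cite{MP,KM,ST}. Fix $R>0$ and a Borel set $S$ of positive measure, and put $s_S:=\|w_Rf\one_S\|_{L^\alpha}$. Let $(\Gamma_k)$ be the arrival times of a unit Poisson process. Let $(\zeta_k)$ be independent with density $|w_Rf\one_S|^\alpha/s_S^\alpha$, and let $(g_k)$ be independent standard complex Gaussian variables. The three sequences are independent. Then $X^S$ has the law of
\[
t\longmapsto c\,s_S\,\Ree\sum_{k\ge1}\Gamma_k^{-1/\alpha}g_k\,\frac{e^{it\cdot\zeta_k}-1}{w_R(\zeta_k)} .
\]
For $q=1\pm\delta$ we have $qH_l\le1$, and so
\[
|e^{it\cdot\xi}-1|\le2\sum_l|t_l\xi_l|^{qH_l}\le2d\,(\rho(t)\rho(\xi))^q .
\]
With $\omega(u):=\max(u^{1-\delta},u^{1+\delta})$, this gives $|e^{it\cdot\xi}-1|\le2d\,\omega(R\rho(t))\,w_R(\xi)$. Hence, given $(\Gamma_k,\zeta_k)_k$, the series is a centred Gaussian field whose canonical metric is at most
\begin{equation}\label{eq:metric}
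C\,s_S\,\Sigma\;\omega\big(R\rho(t-t')\big),\qquad\Sigma^2:=\sum_k\Gamma_k^{-2/\alpha}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{le:far}]
Continuity follows from \eqref{eq:metric} and Dudley's theorem \cite{LT}. For the estimate, rescale by \eqref{eq:scale} and take $R=1$. The set $S$ now avoids $\{1/D\le\rho<D\}$, so the computation \eqref{eq:wint} gives $s_S\le CD^{-\delta}$. We must bound $\sup_{t\in B(1/r)}\Osc(X^S;t,1)$.

This is at most the maximum of $\Osc(X^S;t,2)$ over a $1$-net of $B(1/r)$, which has at most $Cr^{-Q}$ points. By Dudley's bound and Gaussian concentration, the conditional expectation of this maximum is at most $Cs_S\Sigma\sqrt{\log(1/r)}$. The variable $\Sigma^2$ is positive and $\alpha/2$-stable, so $\esp\Sigma^{\alpha/2}<\infty$. The lemma follows from the conditional Jensen inequality and from Markov's inequality for the moment of order $\alpha/2$.
\end{proof}

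\begin{proof}[Proof of Proposition~\ref{pr:ball}]
Take $S=\R^d$ and $R=n^{1/Q}$, so that $s_S\le C/R$ by \eqref{eq:wint}. The event $\{\Gamma_1>n\}$ has probability $e^{-n}$. Given this event, $\Sigma^2$ has mean $\int_n^\infty x^{-2/\alpha}dx=Cn^{1-2/\alpha}$. So, with probability at least $e^{-n}/2$, the bound \eqref{eq:metric} is at most $C\eps\,\omega(R\rho(t-t'))$, where $\eps:=n^{-\beta}$. We argue conditionally on such a realization.

Let $j_0:=-\lceil\log_2R\rceil$ and $T_{j_0}:=\{0\}$. For $j>j_0$, let $T_j$ be a $2^{-j}/R$-net of $B(1)$ with at most $Cn2^{jQ}$ points. Link each point of $T_j$ to a nearest point of $T_{j-1}$. The increment along such a link has standard deviation at most $C\eps\,\omega(2^{-j})$. The probability that its modulus is at most $\eps2^{-|j|/2}$ is therefore at least $e^{-\lambda_j}$, where
\[
\lambda_j=C\exp(-c2^{j/2})\quad\text{for }j\ge0,\qquad\lambda_j=C(1+|j|)\quad\text{for }j<0 .
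\]
By \v Sid\'ak's inequality, all these bounds hold together with probability at least
\[
\exp\Big(-Cn\sum_{j\in\Z}2^{jQ}\lambda_j\Big)\ge e^{-Cn}.
\]
When they hold, summation along the links and continuity give $\sup_{B(1)}|X|\le C\eps$.
\end{proof}

\end{document}
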